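\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
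\newtheorem{remark}[theorem]{Remark}

\title[Isomorphisms of almost split Kac--Moody groups]{A short solution of the isomorphism problem for almost split Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hainke showed that an abstract isomorphism between 2-spherical almost split Kac--Moody groups in characteristic 0 preserves the canonical twin root data. We give a short proof of this theorem, which also shows that the groups need not be 2-spherical.\\
The main tool is a criterion for a homomorphism from $\SL_2(\QQ)$ to send the upper unitriangular matrices into a root group. No split Kac--Moody subgroup has to be constructed, and abelian and metabelian root groups are treated together.
\end{abstract}

\maketitle

\section{Introduction}
The split Kac--Moody groups of Tits \cite{Tits} are infinite-dimensional relatives of Chevalley groups. By Galois descent R\'emy \cite{Remy} obtained from them the almost split Kac--Moody groups, which play the part of the groups of rational points of isotropic reductive groups. Such a group $G$ has a canonical twin root datum, consisting of an anisotropic kernel $Z$ and root groups $U_\alpha$, $\alpha\in\Phi$. The isomorphism problem asks whether the abstract group $G$ determines these subgroups up to conjugacy.

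For algebraic groups this question belongs to the theory of Borel--Tits \cite{BorelTits}. For split Kac--Moody groups it was settled by Caprace--M\"uhlherr \cite{CM1,CM2} and Caprace \cite{Caprace}, apart from the smallest fields. Hainke \cite[Theorem 1.1]{Hainke} settled it for almost split groups in characteristic 0 which are 2-spherical. We prove his theorem without this last hypothesis.

\begin{theorem}\label{main}
Let $G,G'$ be almost split Kac--Moody groups, obtained by Galois descent, over fields $k,k'$ of characteristic 0. Then every isomorphism of abstract groups $\varphi\colon G\to G'$ is standard: there is $g\in G'$ with
$$\{\varphi(U_\alpha):\alpha\in\Phi\}=\{gU'_\beta g^{-1}:\beta\in\Phi'\}\quad\text{and}\quad\varphi(Z)=gZ'g^{-1}.$$
\end{theorem}

The proof rests on two statements about a single group $G$. They involve subgroups $T\leq D\leq Z$: the group $T$ is generated by the values of the relative coroots at $2$, and $D$ consists of the rational dilations of the root groups (Definition \ref{TD}). Write
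$$u_+(q):=\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad u_-(q):=\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad d(q):=\diag(q,q^{-1}).$$

\begin{theorem}\label{tool}
Let $G$ be as in Theorem \ref{main}.
\begin{enumerate}[a)]
\item If $\rho_1,\ldots,\rho_n\colon\SL_2(\QQ)\to G$ are homomorphisms and the elements $\rho_i(d(2))$ commute, then the group these elements generate is conjugate to a subgroup of $D$.
\item If $\rho\colon\SL_2(\QQ)\to G$ is a non-trivial homomorphism, $\rho(d(2))\in D$, and $T$ normalizes both groups $\rho(u_\pm(\QQ))$, then $\rho(u_+(\QQ))$ lies in a root group.
\end{enumerate}
\end{theorem}

The idea of using the boundedness of homomorphisms from $\SL_2(\QQ)$ to find a diagonalizable subgroup which fixes a single twin apartment is due to Caprace \cite{Caprace}. From \cite[Section 5]{Hainke} we take the plan of placing homogeneous root elements in copies of $\SL_2(\QQ)$ normalized by a rational torus, and the final appeal to symmetry. The proof differs from Hainke's in three places.
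\begin{itemize}
\item The group $T$ is defined inside $G$ itself. The construction of a maximal split Kac--Moody subgroup \cite[Section 4]{Hainke}, which is where 2-sphericity enters, is not needed.
\item Applying Theorem \ref{tool}\,a) twice aligns the two root data. This replaces the group-theoretic characterization of regular subgroups and the passage to large subgroups of the two split tori.
\item Theorem \ref{tool}\,b) is a comparison of weights in one finite-dimensional Lie algebra, and one additivity identity then handles a whole root group. This replaces the induction along nibbling sequences and the separate analysis of metabelian root groups.
\end{itemize}
Apart from one theorem of Bridson, we quote only the general structure theory of buildings, Kac--Moody groups and algebraic groups. No theorem on abstract homomorphisms is assumed.

Section 2 contains what we need about twin buildings. Section 3 lists the facts we quote about almost split groups and introduces $T$ and $D$. Theorem \ref{tool} is proved in section 4 and Theorem \ref{main} in section 5.

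\section{Groups with a twin root datum}
\subsection{Basics}
Let $G$ be a group with a twin root datum $(Z,(U_\alpha)_{\alpha\in\Phi})$ whose Weyl group $W$ has finite rank. The following facts can be found in \cite[Chapters 5, 8 and 12]{AB}.

Let $\Delta_+,\Delta_-$ be the CAT(0) realizations of the two halves of the twin building. They are complete polyhedral complexes with finitely many isometry types of cells, and $G$ acts on them by type-preserving cellular isometries. The chambers containing a given point form a spherical residue. A subgroup of $G$ is {\bf bounded} if it fixes a point in $\Delta_+$ and a point in $\Delta_-$.

Any two points lie in a twin apartment, and $G$ is transitive on twin apartments. The standard twin apartment $\mA=\mA_+\cup\mA_-$ has fixator $Z=\bigcap_\alpha N_G(U_\alpha)$. Its stabilizer $N$ permutes the root groups through $W=N/Z$. Root groups are non-trivial, and distinct root groups intersect trivially.

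We regard a root $\alpha$ as a closed twin half-apartment of $\mA$, with wall $\partial\alpha=\alpha\cap-\alpha$. The opposition map $y\mapsto -y$ of $\mA$ exchanges $\mA_+$ with $\mA_-$ and $\alpha$ with $-\alpha$. Walls are convex in each half. If a chamber of $\alpha$ has a panel on $\partial\alpha$, then $U_\alpha$ is simply transitive on the other chambers of that panel.

\subsection{Fixed points}
For $x\in\mA_+$ and $y\in\mA_-$ let $P(x,y)$ be the fixator of $\{x,y\}$, and put
$$\Psi:=\{\alpha\in\Phi: x,y\in\alpha\},\qquad \Psi^m:=\{\alpha\in\Phi: x,y\in\partial\alpha\},\qquad\Psi^u:=\Psi\setminus\Psi^m.$$
These sets are finite. There is a {\bf Levi decomposition} $P(x,y)=L\ltimes R$, where $L=Z\langle U_\alpha:\alpha\in\Psi^m\rangle$ is a Levi factor of spherical type and $R=\langle U_\alpha:\alpha\in\Psi^u\rangle$; see \cite[Chapter 6]{Remy} or \cite[Section 3]{CM2}.

\begin{lemma}\label{building}
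\begin{enumerate}[a)]
\item If $\beta\in\Psi^m$ and $\gamma\in\Psi$, then the walls $\partial\beta$ and $\partial\gamma$ meet.
\item If a subgroup $H\leq Z$ centralizes no non-trivial element of any root group, then every point fixed by $H$ lies in $\mA$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The segment $[x,-y]$ lies in $\partial\beta$ and joins a point of $\gamma$ to a point of $-\gamma$.

b) This is a standard argument, cf.\ \cite[Section 5.1]{Hainke}. Suppose that $H$ fixes a point outside $\mA$, and choose a chamber of $\mA$ of the same sign. Then $H$ fixes the projection of this chamber to the residue of the point, and every minimal gallery between the two chambers. Such a gallery leaves $\mA$, so $H$ fixes a chamber $c\not\subseteq\mA$ which has a panel in $\mA$. Let $c_0,c_1$ be the chambers of $\mA$ on this panel, and let $\alpha$ be the root containing $c_0$ but not $c_1$. Then $c=uc_1$ for a unique $u\in U_\alpha$, and $u\neq1$. By uniqueness $H$ centralizes $u$, a contradiction.
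\end{proof}

\section{Almost split Kac--Moody groups}
From now on $k$ is a field of characteristic 0 and $G$ is an almost split Kac--Moody group over $k$ obtained by Galois descent. Thus $G$ is the group of fixed points of $\Gal(\bar k|k)$ in a split Kac--Moody group over $\bar k$. It carries a canonical twin root datum \cite[Theorem 12.4.3]{Remy}, to which the notation of section 2 refers. Boldface letters denote linear algebraic $k$-groups.

\subsection{Facts from the structure theory}
We use the following results from \cite[Chapters 9--12]{Remy}. Summaries of this theory are given in \cite[Section 3]{Hainke} and \cite[Section 2]{Rousseau}.

\begin{enumerate}[(F1)]
\item The adjoint representation $\Ad$ is an action of $G$ by automorphisms on a $k$-form $\lieg$ of the Kac--Moody algebra $\lieg_{\bar k}$. The Lie algebra $\lieg$ is finitely generated. A subgroup of $G$ is bounded if and only if it is {\bf locally finite} on $\lieg$, i.e.\ every orbit spans a finite-dimensional subspace.

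\item We have $Z=\bZ(k)$ for a connected reductive group $\bZ$ whose maximal $k$-split torus $\bS$ is central. Each Levi factor $L$ as in section 2.2 is $\bL(k)$ for a connected reductive group $\bL$, in which $\bS$ is a maximal $k$-split torus with centralizer $\bZ$. The $U_\alpha$, $\alpha\in\Psi^m$, are the groups of $k$-points of the root groups of $\bL$ attached to its indivisible relative roots. We denote their Lie algebras by $\lieu_\alpha$, so that $U_\alpha=\exp\lieu_\alpha$, and put $\liez:=\Lie\bZ$.

\item We have $P(x,y)=\bP(k)$ for a connected group $\bP=\bL\ltimes\bR$ with unipotent radical $\bR$, and
$$\Lie\bP=\liez\oplus\bigoplus_{\alpha\in\Psi}\lieu_\alpha\subseteq\lieg_{\bar k},\qquad\Lie\bR=\bigoplus_{\alpha\in\Psi^u}\lieu_\alpha.$$
On $P(x,y)$ the action $\Ad$ is given by a locally finite $k$-rational representation of $\bP$, with differential $\ad$.

\item Over $\bar k$ each $\lieu_\alpha$ is a sum of real root spaces of $\lieg_{\bar k}$, and no root space occurs for two different $\alpha$. Hence the sum of the $\lieu_\alpha$ is direct and $\ad$ is injective on it.
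\end{enumerate}

\begin{remark}
R\'emy states two of these facts for split groups, and they descend as follows.

The criterion in (F1) is \cite[Theorem 10.2.2]{Remy}. It is phrased there for the enveloping algebra, which is equivalent in characteristic 0. The spherical residues for $G$ correspond to the Galois-stable spherical facets of the split building. If $H\leq G$ is bounded in the split building, then the circumcenter of the $H$-orbit of a Galois-fixed point is fixed by $H$ and by the Galois group. So the two notions of boundedness agree.

In (F3), the real roots of the split group occurring in the $\lieu_\alpha$, $\alpha\in\Psi^u$, form a nilpotent set. By the construction in \cite{Tits}, their root groups generate the unipotent group $\bR$ with the stated Lie algebra. The Levi decomposition in the split group identifies the fixator of $\{x,y\}$ with $\bL(\bar k)\ltimes\bR(\bar k)$, and one takes Galois-fixed points. Compare \cite[Proposition 10.3.6]{Remy}.
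\end{remark}

By (F1), a subgroup of $G$ which is a product $H_1\cdots H_n$ of bounded subgroups is bounded.

\subsection{Coroots and dilations}
Let $\alpha\in\Phi$, and let $\bL_\alpha$ be the group in (F2) for which $\Psi^m=\{\pm\alpha\}$. It has semisimple $k$-rank 1. Let $\chi_\alpha$ be the indivisible relative root belonging to $U_\alpha$, and let $\alpha^\vee$ be its coroot. This is the cocharacter of $\bS\cap[\bL_\alpha,\bL_\alpha]$ with $\langle\chi_\alpha,\alpha^\vee\rangle=2$. We have
$$\lieu_\alpha=\lieu_\alpha^1\oplus\lieu_\alpha^2,$$
where $\bS$ acts on $\lieu_\alpha^j$ by $j\chi_\alpha$. Here $\lieu^1_\alpha\neq0$, and $\lieu_\alpha^2$ is central in $\lieu_\alpha$ and contains $[\lieu_\alpha,\lieu_\alpha]$. Different roots may give the same character $\chi_\alpha$, as happens in $\SL_2(k[t,t^{-1}])$.

\begin{definition}\label{TD}
Let $h_\alpha:=\alpha^\vee(2)$ and $T:=\langle h_\alpha:\alpha\in\Phi\rangle\leq\bS(k)$. An element of $Z$ is a {\bf rational dilation} if it acts trivially on $\liez$ and by a rational scalar on each $\lieu^1_\alpha$. The group of rational dilations is denoted by $D$.
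\end{definition}

The group $T$ is central in $Z$ and contained in $D$. It is generated by finitely many $h_\alpha$, since the cocharacters of $\bS$ form a lattice of finite rank. The group $N$ normalizes $\bZ$ and $\bS$ and permutes the $\lieu_\alpha^1$, so it normalizes $D$.

\begin{lemma}\label{T}
\begin{enumerate}[a)]
\item Every point fixed by $T$ lies in $\mA$.
\item If $\beta\neq\gamma$ are roots whose walls meet, then $T$ has no common weight in $\lieu_\beta$ and $\lieu_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $h_\alpha$ on $\lieu_\alpha$ lie in $\{4,16\}$, and those on $\lieu_{-\alpha}$ in $\{1/4,1/16\}$. This gives a), by Lemma \ref{building}\,b), and the case $\gamma=-\beta$ of b).

Otherwise choose $x\in\mA_+$ on both walls and apply (F2) to $P(x,-x)$. Then $\chi_\beta,\chi_\gamma$ are non-proportional roots of a finite root system, so their Cartan matrix is invertible. Hence some $\lambda\in\ZZ\beta^\vee+\ZZ\gamma^\vee$ satisfies $\langle\chi_\beta,\lambda\rangle=0\neq\langle\chi_\gamma,\lambda\rangle$. The element $\lambda(2)\in T$ is trivial on $\lieu_\beta$ and does not have the eigenvalue 1 on $\lieu_\gamma$.
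\end{proof}

The next lemma is the usual graded form of the Jacobson--Morozov theorem.

\begin{lemma}\label{JM}
For $0\neq e\in\lieu_\alpha^1$ there are $f\in\lieu^1_{-\alpha}$ and a homomorphism $\rho_e\colon\SL_2(\QQ)\to G$ with
$$\rho_e(u_+(q))=\exp(qe),\qquad\rho_e(u_-(q))=\exp(qf),\qquad\rho_e(d(2))=h_\alpha.$$
Moreover, $\exp\lieu^1_\alpha$ generates $U_\alpha$.
\end{lemma}

\begin{proof}
We work in $\Lie\bL_\alpha$. By the Jacobson--Morozov theorem there is $f_0$ with $[[e,f_0],e]=2e$. Passing to a weight component, we may take $f_0\in\lieu^1_{-\alpha}$, so that $h:=[e,f_0]\in\liez$. By Morozov's lemma, the relations $[h,e]=2e$ and $h\in[e,\Lie\bL_\alpha]$ imply that there is an $\mathfrak{sl}_2$-triple $(e,h,f)$; for both results see \cite[VIII, \S11.2]{Bourbaki}. Again we may take $f\in\lieu^1_{-\alpha}$.

The triple integrates to a $k$-morphism $\SL_2\to\bL_\alpha$. As $h\in\liez$, the diagonal torus maps into $\bZ$, and hence into $\bS$ because it is split. The resulting cocharacter lies in the derived group and acts on $e$ with weight 2, so it is $\alpha^\vee$. This gives $\rho_e$.

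The spaces $\lieu^1_\alpha,\lieu^2_\alpha$ are the eigenspaces of $\ad h$ for the eigenvalues $2,4$. So $\lieu^2_\alpha=[e,\lieu_\alpha^1]$ by the representation theory of $\mathfrak{sl}_2$. Since $[\exp e,\exp e']=\exp[e,e']$ for $e'\in\lieu^1_\alpha$, and $U_\alpha=\exp\lieu^1_\alpha\cdot\exp\lieu_\alpha^2$, the last claim follows.
\end{proof}

\section{Homomorphisms from $\SL_2(\QQ)$}
\subsection{Boundedness}
The results of this subsection are essentially known; see \cite[Corollary 5.8 and Lemma 5.9]{Caprace} and \cite[Section 2]{HainkeEmbeddings}. We include their short proofs.

\begin{lemma}\label{rational}
Let $\sigma$ be a representation of $\SL_2(\QQ)$ on a $k$-vector space. Suppose that each operator $\sigma(u_\pm(q))$ is locally finite and that its eigenvalues lie in a finitely generated subgroup of $\bar k^\times$. (This is automatic in finite dimension.) Then:
\begin{enumerate}[a)]
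\item $\sigma(u_\pm(q))=\exp(qE_\pm)$ for locally nilpotent operators $E_\pm$ and all $q\in\QQ$.
\item $\sigma$ is locally finite, and $\sigma(d(2))$ is diagonalizable over $k$ with eigenvalues in $2^\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\Sigma$ be the set of eigenvalues of $\sigma(u_\pm(q))$ and let $F$ be the group it generates. For every $n\geq1$ the matrix $u_\pm(q)$ is conjugate to its $n^2$-th power. Hence $\Sigma\subseteq\bigcap_nF^{n^2}$, which is trivial because $F$ is finitely generated. So $\sigma(u_\pm(q))$ is locally unipotent. Its logarithm is multiplied by $m$ when $q$ is multiplied by an integer $m$, so it is a $\QQ$-linear function of $q$.

b) Local finiteness follows from a), since $\SL_2(\QQ)=u_+(\QQ)u_-(\QQ)u_+(\QQ)u_-(\QQ)$. We have $d(q)=w(q)w(-1)$ with $w(q):=u_+(q)u_-(-q^{-1})u_+(q)$. So on a finite-dimensional invariant subspace $\sigma(d(q))=\sum_nq^n\pi_n$ is a Laurent polynomial in $q$. As it is multiplicative in $q$, the $\pi_n$ are orthogonal idempotents with sum 1.
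\end{proof}

\begin{lemma}\label{bounded}
Every homomorphism $\rho\colon\SL_2(\QQ)\to G$ has bounded image, and $\Ad\rho(d(2))$ is diagonalizable over $k$ with eigenvalues in $2^\ZZ$.
\end{lemma}

\begin{proof}
A cellular isometry of a polyhedral complex with finitely many isometry types of cells is semisimple \cite{Bridson}. So on each of $\Delta_\pm$ the element $u:=\rho(u_\pm(q))$ either fixes a point or translates an axis. The second case is impossible, because $u$ is conjugate to $u^4$ and so has the same translation length. By (F1), $\Ad u$ is locally finite.

Choose a finite-dimensional $u$-invariant subspace which generates $\lieg$. Every eigenvalue of $u$ on $\lieg$ is a product of eigenvalues on this subspace. Thus Lemma \ref{rational} applies to $\Ad\circ\rho$, and (F1) shows that the image of $\rho$ is bounded.
\end{proof}

\subsection{Diagonalization}
\begin{proposition}\label{diagonal}
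Let $A\leq G$ be an abelian group generated by finitely many elements $\rho_i(d(2))$, where the $\rho_i\colon\SL_2(\QQ)\to G$ are homomorphisms. Then $A$ is conjugate to a subgroup of $D$. If $A$ contains $T$, then $A\leq D$.
\end{proposition}

\begin{proof}
By Lemma \ref{bounded}, $A$ is a product of finitely many bounded cyclic groups, and $\Ad A$ is diagonalizable over $k$ with eigenvalues in $2^\ZZ$. In particular $A$ is bounded. After a conjugation we have $A\leq P(x,y)=\bP(k)$ with $x,y\in\mA$.

Let $V$ be a finite-dimensional $\bP$-invariant subspace which generates $\lieg$, and let $\pi\colon\bP\to\GL(V)$ be the corresponding representation. The Zariski closure $\bQ$ of $\pi(A)$ is diagonalizable over $k$. Its characters embed in the torsion-free group of homomorphisms $A\to2^\ZZ$, so $\bQ$ is a $k$-split torus. A maximal torus of $\pi^{-1}(\bQ)$ defined over $k$ maps onto $\bQ$, and hence so does its $k$-split part. In a connected group over a perfect field the maximal split tori are conjugate by rational points \cite[Theorem 15.14]{Borel}. After a conjugation in $\bP(k)$ we therefore have $\pi(A)\leq\pi(\bS)$.

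Write $a\in A$ as $sc$ with $s\in\bS(\bar k)$ and $\pi(c)=1$. Since $V$ generates $\lieg$, we have $\Ad c=1$. So $c$ acts trivially on $\Lie\bP$ and is central in $\bP$. Thus $a$ centralizes $\bS$, i.e.\ $a\in Z$. Moreover $\Ad a=\Ad s$ is trivial on $\liez$ and scalar on each $\lieu^1_\alpha$, and these scalars lie in $2^\ZZ$. Hence $a\in D$.

Finally, suppose that $T\leq A\leq gDg^{-1}$. Then $T$ fixes $g\mA$, so $g\mA=\mA$ by Lemma \ref{T}\,a). Thus $g\in N$ and $gDg^{-1}=D$.
\end{proof}

\subsection{Recognition of root elements}
\begin{proposition}\label{recognition}
Let $\rho\colon\SL_2(\QQ)\to G$ be a non-trivial homomorphism such that $\rho(d(2))\in D$ and $T$ normalizes both groups $\rho(u_\pm(\QQ))$. Then there are $\beta\in\Phi$ and $0\neq v\in\lieu_\beta$ with $\rho(u_+(q))=\exp(qv)$ for all $q\in\QQ$.
\end{proposition}

\begin{proof}
The image $M$ of $\rho$ is bounded by Lemma \ref{bounded}, and it is normalized by $T$. So $MT$ is a bounded group. By Lemma \ref{T}\,a) its fixed points lie in $\mA$, so that $MT\leq P(x,y)=\bP(k)$ with $x,y\in\mA$.

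Applying Lemma \ref{rational} to a faithful representation of $\bP$, we get $\rho(u_+(q))=\exp(qv)$ for a nilpotent element $v\in\Lie\bP$. The group $M$ is non-trivial and perfect, and it is generated by the $M$-conjugates of $\exp(\QQ v)$. Since $\bR$ is normal and nilpotent, it follows that $v\notin\Lie\bR$. Write
$$v=v_0+\sum_{\alpha\in\Psi}v_\alpha,\qquad v_0\in\liez,\quad v_\alpha\in\lieu_\alpha.$$
The summands in (F3) are $Z$-invariant. The dilation $\rho(d(2))$ multiplies $v$ by 4 and fixes $v_0$, so $v_0=0$. As $v\notin\Lie\bR$, there is $\beta\in\Psi^m$ with $v_\beta\neq0$.

Since $T$ normalizes $\exp(\QQ v)$, the vector $v$ is an eigenvector of $T$. So all non-zero $v_\alpha$ have the same $T$-weight. For $\gamma\in\Psi\setminus\{\beta\}$ the walls of $\beta$ and $\gamma$ meet by Lemma \ref{building}\,a), and Lemma \ref{T}\,b) gives $v_\gamma=0$. Hence $v=v_\beta$.
\end{proof}

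Propositions \ref{diagonal} and \ref{recognition} prove Theorem \ref{tool}.

\section{The isomorphism problem}
{\bf Setting.} Let $\varphi\colon G\to G'$ be as in Theorem \ref{main}. The objects attached to $G'$ are marked with a prime.

\medskip
{\bf Strategy of proof.} We first arrange that $\varphi(T)$ and $\varphi^{-1}(T')$ both consist of rational dilations. Proposition \ref{recognition} then shows that each element of $\exp\lieu^1_\alpha$ is sent into a root group, and an additivity argument shows that this root group depends only on $\alpha$. The theorem follows by symmetry.

\subsection{Aligning the root data}
\begin{lemma}\label{align}
After composing $\varphi$ with an inner automorphism of $G'$, we have $\varphi(T)\leq D'$ and $\varphi^{-1}(T')\leq D$.
\end{lemma}

\begin{proof}
By Lemma \ref{JM}, each of $T$ and $T'$ is generated by finitely many elements of the form $\rho(d(2))$, and isomorphisms preserve this property. Proposition \ref{diagonal}, applied in $G'$, allows us to assume that $\varphi(T)\leq D'\leq Z'$. Since $T'$ is central in $Z'$, the group $A:=T\cdot\varphi^{-1}(T')$ is abelian. It satisfies the hypothesis of Proposition \ref{diagonal} in $G$ and contains $T$. Hence $A\leq D$.
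\end{proof}

We assume from now on that $\varphi$ is normalized in this way. The situation is then symmetric in $\varphi$ and $\varphi^{-1}$.

\subsection{Proof of the main theorem}
\begin{proposition}\label{rootgroups}
For each $\alpha\in\Phi$ there is $\beta\in\Phi'$ with $\varphi(U_\alpha)\leq U'_\beta$.
\end{proposition}

\begin{proof}
Let $0\neq e\in\lieu_\alpha^1$, and let $f$ and $\rho_e$ be as in Lemma \ref{JM}. The elements of $\varphi^{-1}(T')\leq D$ multiply $e$ and $f$ by rational numbers, so they normalize $\exp(\QQ e)$ and $\exp(\QQ f)$. Also $\varphi(\rho_e(d(2)))=\varphi(h_\alpha)\in D'$. Thus Proposition \ref{recognition} applies to $\varphi\circ\rho_e$. It yields $\beta(e)\in\Phi'$ and $0\neq\theta(e)\in\lieu'_{\beta(e)}$ with
$$\varphi(\exp(qe))=\exp(q\theta(e))\qquad\text{for all }q\in\QQ.$$
Put $\theta(0):=0$.

Now let $a,b\in\lieu_\alpha^1$ be non-zero. Since $\lieu_\alpha$ is nilpotent of class at most 2,
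$$\exp(q(a+b))=\exp(\tfrac q2a)\exp(qb)\exp(\tfrac q2a).$$
Applying $\Ad\circ\varphi$, we obtain
$$\exp(q\ad\theta(a+b))=\exp(\tfrac q2\ad\theta(a))\exp(q\ad\theta(b))\exp(\tfrac q2\ad\theta(a)).$$
On any given vector both sides are polynomials in $q$. Comparing linear terms and using (F4), we find $\theta(a+b)=\theta(a)+\theta(b)$. The left-hand side lies in a single summand of the direct sum $\bigoplus_\beta\lieu'_\beta$, so $\beta(a)=\beta(b)$.

Therefore $\varphi(\exp\lieu_\alpha^1)$ lies in one root group. By Lemma \ref{JM}, so does $\varphi(U_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{rootgroups}, applied to $\varphi$ and to $\varphi^{-1}$, gives maps $i\colon\Phi\to\Phi'$ and $j\colon\Phi'\to\Phi$ with $\varphi(U_\alpha)\leq U'_{i(\alpha)}$ and $\varphi^{-1}(U'_\beta)\leq U_{j(\beta)}$. Then $U_\alpha\leq U_{j(i(\alpha))}$, which forces $j(i(\alpha))=\alpha$ because distinct root groups intersect trivially. In the same way $i(j(\beta))=\beta$. So $i$ is a bijection and $\varphi(U_\alpha)=U'_{i(\alpha)}$ for all $\alpha$. Finally $\varphi(Z)=Z'$, since each anisotropic kernel is the intersection of the normalizers of the root groups.
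\end{proof}

\begin{remark}
Theorem \ref{main} says that $\varphi$ is standard in the sense of \cite{Hainke}. As is recalled there, \cite[Theorem 2.5]{CM1} then shows that $i$ comes from an isomorphism of Coxeter systems, up to the action of $W'$ and a sign on each irreducible factor.
\end{remark}

\end{document}
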